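\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
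\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{A structure theorem for nearly pseudo-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nearly pseudo-K\"ahler manifold of any dimension and signature
is locally a product of real or complex six-dimensional nearly K\"ahler
manifolds, real or complex twistor spaces, semisimple 3-symmetric spaces and one
factor on which $Ric-Ric^*$ has square zero. No assumption on the holonomy is
made. The last factor is pseudo-K\"ahler if the Ricci tensor is non-degenerate.
As an application, every strict nearly pseudo-K\"ahler ten-manifold is locally a
twistor space. Moreover, we determine all types of torsion which occur up to
dimension ten.
\end{abstract}

\maketitle

\section*{Introduction}
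The structure theory of Riemannian nearly K\"ahler manifolds goes back to Gray
\cite{G1}. Its central result is the theorem of Nagy \cite{N2}: a complete simply
connected strict nearly K\"ahler manifold is a product of six-manifolds, twistor
spaces and homogeneous spaces. The proof rests on two consequences of
definiteness. The holonomy of the canonical connection $\bar\n$ is completely
reducible, and the $\bar\n$-parallel tensor $r=Ric-Ric^*$ is positive. Neither
can be assumed for an indefinite metric. For instance, there are flat nearly
pseudo-K\"ahler manifolds which are not pseudo-K\"ahler \cite{CS}.

In indefinite signature Sch\"afer \cite{S} obtained structure results in
dimensions eight and ten, see also \cite{S2,An}. He calls $M$ \emph{nice} if
$\n J$ has non-zero length, and \emph{decomposable} if the eigenbundles of $r$
split $TM$ orthogonally. By his Theorem A, a nice decomposable ten-manifold comes
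from a six-manifold times a pseudo-K\"ahler surface or from a twistor space. In
this article we remove both hypotheses and the restriction on the dimension. Below
$\bK$ is $\bR$ or $\bC$, and a manifold over $\bC$ carries the real part of a
holomorphic metric (cf.\ section \ref{models}).

\medskip\noindent
{\bf Theorem A.}
Every nearly pseudo-K\"ahler manifold $(M,J,g)$ is locally a product
$M_0\times M_1\times\dots\times M_k$ of nearly pseudo-K\"ahler manifolds, such
that $r^2=0$ on $M_0$. For $i\ge1$ the tensor $r$ is invertible and semisimple on
$M_i$, and $M_i$ is locally
\begin{itemize}
\item[(a)] a strict nearly K\"ahler manifold of dimension six over $\bK$, or
\item[(b)] the twistor space of a (para-)quaternionic K\"ahler manifold over $\bK$
with non-zero scalar curvature, or
\item[(c)] a 3-symmetric space of a semisimple Lie group.
\end{itemize}
If the Ricci tensor of $M$ is non-degenerate at one point, then $M_0$ is
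pseudo-K\"ahler. If $M$ is complete and simply connected, the product
decomposition is global.

\medskip
For a definite metric $M_0$ is K\"ahler and $\bK=\bR$, so that we recover Nagy's
theorem. The condition on the Ricci tensor covers all Einstein manifolds of
non-zero scalar curvature. In small dimensions we can also describe the torsion
of $M_0$. Let $\cK$ be the kernel of $X\mapsto\n_XJ$.

\medskip\noindent
{\bf Theorem B.}
Let $(M,J,g)$ be a nearly pseudo-K\"ahler manifold of dimension at most ten which
is not pseudo-K\"ahler. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $M$ is locally the product of a strict nearly pseudo-K\"ahler
six-manifold and a pseudo-K\"ahler manifold.
\item[(ii)] $M$ is locally the twistor space of an eight-dimensional
(para-)quaternionic K\"ahler manifold.
\item[(iii)] $\n J$ has length zero, $\cK$ has codimension six, and
$\cK\cap\cK^\perp$ is a Levi-Civita parallel isotropic distribution. Either its
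rank is two, $\dim M\in\{8,10\}$ and $r^2=0\ne r$, or its rank is four,
$\dim M=10$ and $r=0$.
\end{itemize}
All possibilities in (iii) are realized by complete simply connected homogeneous
spaces.

\medskip
Hence a nice ten-manifold is automatically decomposable, and a strict one is
locally a twistor space. The examples show that case (iii) cannot be omitted and
that $r^2=0$ cannot be improved to $r=0$ in Theorem A. We do not classify the
metrics on $M_0$. This class contains the tangent bundle of every nearly
pseudo-K\"ahler manifold (Remark \ref{wild}). For twistor spaces with non-compact
fibers we only claim a local identification.

In the first section we fix conventions and describe the models. In the second
section we translate the first Bianchi identity into a condition on a pair of
three-forms. The third section solves the resulting algebraic problem and contains
the two new arguments. A trace computation, modeled on Cartan's criterion, gives
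$r^2=0$ in the nilpotent case. In the other case we use Kempf's theorem \cite{Ke}
to prove that the stabilizer of the torsion is reductive. Theorems A and B are
proved in sections four and five.

Several ingredients are taken from earlier work. The tangent space was studied as
an algebra, also for indefinite metrics, by Kirichenko \cite{Ki}. Deducing
homogeneity from the absence of formal curvature tensors is the method of Cleyton
and Swann \cite{ClS}. The recognition of twistor spaces follows \cite[Section
5]{S}; for Riemannian metrics see \cite{BM,N1,St}. The shape of Theorem A resembles
the decomposition of metrics with parallel Ricci tensor in \cite{BB}.

\section{Nearly pseudo-K\"ahler manifolds}
\subsection{The canonical connection}
Manifolds are connected. An almost pseudo-hermitian manifold $(M,J,g)$ with
Levi-Civita connection $\n$ is \emph{nearly pseudo-K\"ahler} if $(\n_XJ)X=0$ for
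all $X$, and \emph{strict} if in addition $\cK=0$. We write
\begin{equation}\label{con}
X\times Y=L_XY=J(\n_XJ)Y,\qquad \bar\n_XY=\n_XY-\tfrac12X\times Y .
\end{equation}
The following facts hold in every signature, see \cite[Section 1]{S}. The tensor
$g(X\times Y,Z)$ is a three-form of type $(3,0)+(0,3)$. The connection $\bar\n$ has
torsion $-X\times Y$ and preserves $g$, $J$ and $\times$. Its curvature
$R(X,Y)=\bar\n_{[X,Y]}-[\bar\n_X,\bar\n_Y]$ satisfies
\begin{equation}\label{sym}
g(R(X,Y)Z,W)=g(R(Z,W)X,Y),\qquad
\sum_{\rm cyclic}\big(R(X,Y)Z+(X\times Y)\times Z\big)=0 .
\end{equation}
The tensor $r$ is given by $g(rX,Y)=-\tr(L_XL_Y)$. It is $\bar\n$-parallel and
commutes with $J$, and $M$ is nice if and only if $\tr r\neq0$.

\subsection{The models}\label{models}
A \emph{nearly K\"ahler manifold over $\bR$} is a nearly pseudo-K\"ahler manifold.
A \emph{nearly K\"ahler manifold over $\bC$} is a complex manifold with a
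holomorphic metric and a holomorphic orthogonal endomorphism field $J$, such that
$J^2=-1$ and $(\n_XJ)X=0$. The real part of the metric has the same Levi-Civita
connection and is therefore nearly pseudo-K\"ahler. Examples arise by
complexifying real analytic ones. Over $\bC$ all objects are understood to be
holomorphic.

Let $(N,h)$ have dimension $4m\ge8$ over $\bK$. It is \emph{(para-)quaternionic
K\"ahler} if it carries a parallel bundle $Q\subset\mathfrak{so}(TN)$ which is
locally spanned by $J_1,J_2$ and $J_1J_2=-J_2J_1$, where $J_1^2=-1$ and
$J_2^2=\pm1$. The bundle $Q$ is flat if and only if the scalar curvature vanishes
(cf.\ \cite{AC}); suppose that it is not. The tangent space of
$\cZ=\{j\in Q\,|\,j^2=-1\}$ at $j$ is the sum of a horizontal copy of $TN$ and of
$\{a\in Q\,|\,aj=-ja\}$. On these two summands we define $J$ by $j$ and
$a\mapsto -ja$, and a metric $g_c$ by $h$ and $c\tr(aa')$. The \emph{twistor
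space} of $N$ is $(\cZ,J,g_c)$, with $c$ chosen such that it is nearly K\"ahler,
cf.\ \cite[Section 4]{S}. This determines $c$, because the Nijenhuis tensor has to
be totally skew.

Finally, let $\sigma$ be an automorphism of order three of a simply connected Lie
group $G$, and let $K$ be the identity component of its fixed group. The
\emph{3-symmetric space} $G/K$ has an invariant almost complex structure with
$\sigma=-\frac12+\frac{\sqrt3}2J$ at the origin. Every naturally reductive
pseudo-hermitian metric on it is complete and nearly pseudo-K\"ahler, and $\bar\n$
is the canonical connection of $G/K$ \cite{G2}.

\section{Linear algebra of three-forms}
\subsection{Admissible triples}
A \emph{triple} $(V,\psi,\phi)$ consists of a finite-dimensional complex vector
space and of $\psi\in\Lambda^3V^*$, $\phi\in\Lambda^3V$. We use the letters $x,y,z$
for elements of $V$ and $\xi,\eta$ for elements of $V^*$, and $e_i,e^i$ for dual
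bases. On $\fm=V\oplus V^*$ let $\la\cdot,\cdot\ra$ be the symmetric form which
extends the pairing and for which $V,V^*$ are isotropic. Define a product by
$\la X\times Y,Z\ra=(\psi+\phi)(X,Y,Z)$, put $L_XY=X\times Y$, and define
$r\in\End V$ by
\begin{equation}\label{defr}
\la rx,\xi\ra=-\tr_V(L_\xi L_x)=\sum_{i,j}\psi(x,e_i,e_j)\,\phi(\xi,e^i,e^j).
\end{equation}
For $A\in\End V$ set
$A_*\psi=\psi(A\cdot,\cdot,\cdot)+\psi(\cdot,A\cdot,\cdot)+\psi(\cdot,\cdot,A\cdot)$,
and define $A_*\phi$ in the same way with the transpose $A^t$. The stabilizer of
$(\psi,\phi)$ in $GL(V)$ has the Lie algebra
\[
\fh=\{A\in\End V\,|\,A_*\psi=0,\ A_*\phi=0\}.
\]
For $A\in\fh$ we have
\begin{equation}\label{rA}
[r,A]=0,\qquad \tr(rA)=0,
\end{equation}
since $r$ is built from $\psi,\phi$, and $3\tr(rA)$ is the full contraction of
$A_*\psi$ with $\phi$.

For a tensor $R=\sum X_a\otimes Y_a\in\fh\otimes\fh$ we write
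$R(x,\xi)=\sum\la X_ax,\xi\ra Y_a$. Our convention is
$x\wedge y=x\otimes y-y\otimes x$.

\begin{definition}
A \emph{curvature tensor} of a triple is a symmetric tensor
$R=\sum X_a\otimes Y_a\in\fh\otimes\fh$ with
$R(x,\xi)y-R(y,\xi)x=(x\times y)\times\xi$, or equivalently
\begin{equation}\label{bianchi}
\sum_a (X_ax\wedge Y_ay)(\xi,\eta)=\phi(x\times y,\xi,\eta)=\la x\times y,\xi\times\eta\ra .
\end{equation}
A triple is \emph{admissible} if it has a curvature tensor.
\end{definition}

This notion is symmetric under the exchange of $V,\psi,X_a,Y_a$ with
$V^*,\phi,X_a^t,Y_a^t$. A point $p$ of a nearly pseudo-K\"ahler manifold defines a
triple with $V=T^{1,0}_pM$, $V^*=T^{0,1}_pM$ and $\phi=\bar\psi$. It is admissible.
Indeed, the curvature of $\bar\n$ takes values in $\fh$. By the first equation in
\eqref{sym} it vanishes on $\Lambda^2V$ and $\Lambda^2V^*$ and is a symmetric
element of $\fh\otimes\fh$. The second equation for $x,y,\xi$ is \eqref{bianchi}.

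Conversely, we have Nomizu's construction.

\begin{lemma}\label{nomizu}
Let $\fk\subset\fh$ be a subalgebra and $R\in\fk\otimes\fk$ a $\fk$-invariant
curvature tensor. Then $\fk\oplus V\oplus V^*$ is a $\mathbb Z_3$-graded Lie algebra
with
\[
[A,x]=Ax,\quad [A,\xi]=-A^t\xi,\quad [x,\xi]=R(x,\xi),\quad
[x,y]=x\times y,\quad[\xi,\eta]=\xi\times\eta .
\]
\end{lemma}
\begin{proof}
The Jacobi identities with an entry in $\fk$ express invariance. Those for
$x,y,\xi$ and $x,\xi,\eta$ are \eqref{bianchi}. The one for $x,y,z$ reads
$\sum((X_a)_*\psi)(x,y,z)Y_a=0$, and the last one is dual to it.
\end{proof}

Triples have an obvious direct sum. A non-zero triple is \emph{indecomposable} if it
is not a sum in a non-trivial way; this is unrelated to the notion of
decomposability in \cite{S}. A summand of an admissible triple is admissible: if
$P$ is the projection onto it, then $P\fh P$ annihilates the forms of the summand
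and $\sum PX_aP\otimes PY_aP$ satisfies \eqref{bianchi} there.

Let $\Gamma$ be the space of all $P\in\End V$ for which $\psi(P\cdot,\cdot,\cdot)$
and $\phi(P^t\cdot,\cdot,\cdot)$ are totally skew. This means that $P$ can be moved
from one argument to any other. Hence $\Gamma$ contains all polynomials in its
elements and all products of commuting elements, and its idempotents are the
projections onto summands.

\begin{lemma}\label{centroid}
\begin{itemize}
\item[(i)] In an indecomposable triple each $P\in\Gamma$ has only one eigenvalue.
\item[(ii)] Each $P\in\Gamma$ commutes with $r$. If $P$ is nilpotent, then $rP=0$.
\item[(iii)] If $r$ is invertible, the decomposition into indecomposable summands
is unique.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The spectral projections of $P$ are polynomials in $P$.

(ii) We have $L_{Px}=L_xP=P^tL_x$ and $L_{P^t\xi}=L_\xi P^t=PL_\xi$. Thus $P$
commutes with $L_\xi L_x$, and both $\la rPx,\xi\ra$ and $\la Prx,\xi\ra$ equal
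$-\tr(PL_\xi L_x)$. This trace vanishes if $P$ is nilpotent.

(iii) For $P,P'\in\Gamma$ one has
$\psi(PP'x,y,z)=\psi(x,Py,P'z)=\psi(P'Px,y,z)$. Since $\psi$ has no kernel, $P$ and
$P'$ commute. So any two decompositions have a common refinement.
\end{proof}

For $F\in\End V$ let $F_s$ and $\bar F$ act by $\lambda$ and $\bar\lambda$,
respectively, on the generalized eigenspace $V_\lambda$ of $F$. On $\fh$ we consider
the invariant form
\[
\kappa(A,F)=\tr_\fh(\ad A\,\ad F)+2\tr_V(AF).
\]

\begin{lemma}\label{replica}
\begin{itemize}
\item[(i)] If a power of $F_*$ annihilates $\psi$ and $\phi$, then $F_s,\bar F\in\fh$.
\item[(ii)] If $F\in\fh$ and $\kappa(\fh,F)=0$, then $F$ is nilpotent.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The assumption says that $\psi(V_\lambda,V_{\lambda'},V_{\lambda''})=0$ unless
$\lambda+\lambda'+\lambda''=0$, and likewise for $\phi$.

(ii) By (i) we have $0=\kappa(\bar F,F)=\sum|\nu|^2+2\sum|\lambda|^2$, where $\nu$
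and $\lambda$ run through the eigenvalues of $F$ on $\fh$ and on $V$.
\end{proof}

\subsection{Curvature identities}
Given a curvature tensor $R$ and $A\in\End V$, we set
\[
C=\sum X_aY_a,\qquad B=r-2C,\qquad \hat R(A)=\sum\tr(AY_a)X_a,
\]
so that $\la\hat R(A)x,\xi\ra=\tr(A\,R(x,\xi))$. Part (i) of the next proposition
corresponds to equation (2.2) of \cite{N2}.

\begin{Prop}\label{ident}
\begin{itemize}
\item[(i)] One has $B\in\Gamma$, and for every polynomial $f$
\begin{equation}\label{rB}
f(r_*)\psi=\psi(f(B)\cdot,\cdot,\cdot),\qquad
f(r_*)\phi=\phi(f(B)^t\cdot,\cdot,\cdot).
\end{equation}
\item[(ii)] If $P\in\Gamma$ commutes with $\fh$, then $2\hat R(P)=(3r-B)P$.
\item[(iii)] If $A\in\fh$, then
$2\hat R(A)+\sum[X_a,[Y_a,A]]=-\frac12(BA+AB)$.
\end{itemize}
\end{Prop}
\begin{proof}
(i) Equations \eqref{bianchi} and \eqref{defr} give
\[
\sum_a\psi(X_ax,Y_ay,z)=\tfrac12\sum_{i,j}\psi(e_i,e_j,z)\,\phi(x\times y,e^i,e^j)
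=\tfrac12\psi(x,y,rz).
\]
Inserting this twice into $\sum((Y_a)_*\psi)(X_ax,y,z)=0$ we get
\[
2\psi(Cx,y,z)+\psi(x,y,rz)+\psi(x,ry,z)=0,
\]
that is $r_*\psi=\psi(B\cdot,\cdot,\cdot)$. The formula for $\phi$ is dual. Hence
$B\in\Gamma$, so $[B,r]=0$, and \eqref{rB} follows by iteration.

(ii), (iii) Put $y=Ae_i$, $\eta=e^i$ in \eqref{bianchi} and sum over $i$. This yields
\[
\hat R(A)-\sum X_aAY_a=q(A),\qquad
\la q(A)x,\xi\ra=\sum_{i,j}\psi(x,Ae_i,e_j)\,\phi(\xi,e^i,e^j).
\]
For $P\in\Gamma$ one has $q(P)=rP$, which gives (ii). For $A\in\fh$ the equation
$A_*\psi=0$ implies $rA+2q(A)=0$. Now (iii) follows from
$\sum[X_a,[Y_a,A]]=CA+AC-2\sum X_aAY_a$.
\end{proof}

\subsection{Curvature tensors of K\"ahler type}
Let $\cS$ be the $\fh$-module of all symmetric $S\in\fh\otimes\fh$ with
$S(x,\xi)y=S(y,\xi)x$. The curvature tensors of an admissible triple form an affine
space over $\cS$, which is preserved by the stabilizer. In particular
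\begin{equation}\label{YR}
Y\cdot R=\sum\big([Y,X_a]\otimes Y_a+X_a\otimes[Y,Y_a]\big)\in\cS\qquad\text{for }Y\in\fh .
\end{equation}
The endomorphisms $S(x,\xi)$ with $S\in\cS$ span an ideal $\fb\subset\fh$, and
$\cS\subset\fb\otimes\fb$.

\begin{lemma}\label{commutant}
Let $P\in\End V$ commute with $\fb$ and let $S\in\cS$. Then
$S(Px,\xi)=PS(x,\xi)$ and $(P\otimes1)S=(1\otimes P)S$. In particular $P\fb\subset\fb$.
\end{lemma}
\begin{proof}
We have $S(Px,\xi)y=S(y,\xi)Px=PS(y,\xi)x=PS(x,\xi)y$. The second formula is the
same identity written in the algebra $\End V\otimes\End V$.
\end{proof}

\section{The structure of admissible triples}
By Lemma \ref{centroid} and Proposition \ref{ident}, the operator $B$ of an
indecomposable admissible triple has a single eigenvalue $\mu$. We treat the cases
$\mu=0$ and $\mu\ne0$ in turn.

\subsection{The nilpotent case}
\begin{lemma}\label{trace}
Let $\ell,\delta$ be endomorphisms of a finite-dimensional complex vector space. If
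$\ell$ is nilpotent and $[[\delta,\ell],\ell]=0$, then $\tr(\ell\delta)=0$.
\end{lemma}
\begin{proof}
The operator $\nu=[\delta,\ell]$ commutes with $\ell$. Hence
$\tr\nu^k=\tr[\nu^{k-1}\delta,\ell]=0$ for $k\geq1$, and $\nu$ is nilpotent. Since
$\ell\delta\ell^k=\ell^{k+1}\delta+k\nu\ell^k$, the operator $\ell\delta$ preserves
$\im\ell^k$ and acts on $\im\ell^k/\im\ell^{k+1}$ as $k\nu$.
\end{proof}

\begin{theorem}\label{nil}
If a triple has a curvature tensor for which $B$ is nilpotent, then $r^2=0$.
\end{theorem}
\begin{proof}
Lemma \ref{centroid} gives $rB=Br=0$. By \eqref{rB} and Lemma \ref{replica} we have
$\bar r\in\fh$. Thus $\tr(r\bar r)=0$ by \eqref{rA}, and $r$ is nilpotent.

Using \eqref{YR} we define $\partial_{x,\xi}:\fh\to\fb$ by
\[
\partial_{x,\xi}Y=(Y\cdot R)(x,\xi)=\sum\la[Y,X_a]x,\xi\ra Y_a+[Y,R(x,\xi)].
\]
For $A\in\fh$ we obtain from Proposition \ref{ident} (iii)
\begin{align}
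\tr_\fh(\partial_{x,\xi}\circ\ad A)
&=\sum\la[X_a,[Y_a,A]]x,\xi\ra-\tr_\fh(\ad R(x,\xi)\,\ad A)\nonumber\\
&=-\tfrac12\la(BA+AB)x,\xi\ra-\kappa(A,R(x,\xi)).\label{cartan}
\end{align}

\noindent{\bf Claim:} $\tr_\fh(\partial_{rx,\xi}\circ\ad A)=0$.

By Lemma \ref{commutant}, multiplication by $r$ is a nilpotent endomorphism $\ell$
of $\fb$, and $\partial_{rx,\xi}=\ell\,\partial_{x,\xi}$. Fix $Y\in\fb$ and write
$r_1=r\otimes1$, $r_2=1\otimes r$. Since $r^kY\in\fb$ and $r$ commutes with $\fh$,
the tensors
\[
S_k=(r^kY)\cdot R=r_1^k\sum[Y,X_a]\otimes Y_a+r_2^k\sum X_a\otimes[Y,Y_a]
\]
lie in $\cS$ and satisfy $S_2-(r_1+r_2)S_1+r_1r_2S_0=0$. On $\cS$ we may replace
$r_1$ by $r_2$, again by Lemma \ref{commutant}. Evaluation at $(x,\xi)$ gives
\[
\partial_{x,\xi}(r^2Y)-2r\,\partial_{x,\xi}(rY)+r^2\,\partial_{x,\xi}Y=0 .
\]
As $\ad A$ commutes with $\ell$, the restriction $\delta$ of
$\partial_{x,\xi}\circ\ad A$ to $\fb$ satisfies $[[\delta,\ell],\ell]=0$. The
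operator in the claim maps $\fh$ into $\fb$, so its trace is $\tr_\fb(\ell\delta)$.
This vanishes by Lemma \ref{trace}, and the claim is proved.

Now replace $x$ by $rx$ in \eqref{cartan}. Since $(BA+AB)r=0$, we get
$\kappa(\fh,R(rx,\xi))=0$. By Lemma \ref{replica} the endomorphism $R(rx,\xi)$ is
nilpotent and hence trace-free. This says $\hat R(1)r=0$. Proposition \ref{ident}
(ii) with $P=1$ yields $3r^2=2\hat R(1)r+Br=0$.
\end{proof}

\subsection{Reductivity of the stabilizer}
We need two results on a rational representation of a complex reductive group $G$
and a vector $v$ in it. If the orbit $Gv$ is closed, then the stabilizer $G_v$ is
reductive \cite{Ma}. If $Gv$ is not closed, there is a one-parameter subgroup
$\lambda:\bC^*\to G$ such that $\lim_{s\to0}\lambda(s)v$ exists and lies outside
$Gv$, and such that $\lim_{s\to0}\lambda(s)h\lambda(s)^{-1}$ exists for all
$h\in G_v$ \cite[Theorem 3.4, Corollary 3.5]{Ke}.

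\begin{Prop}\label{reductive}
Suppose that a triple has a curvature tensor for which $B$ has a single eigenvalue
$\mu\ne0$. Then the $GL(V)$-orbit of $v=(\psi,\phi)$ is closed. In particular, $V$
is completely reducible under $\fh$ and under each of its ideals.
\end{Prop}
\begin{proof}
Assume that the orbit is not closed. Choose $\lambda$ as above and let $v^0$ be the
limit. Write $\lambda(s)=s^E$, where $E$ is diagonalizable with eigenspaces $V_k$,
$k\in\mathbb Z$. The limit $A^0=\lim_{s\to0}\lambda(s)A\lambda(s)^{-1}$ exists
precisely for $A$ in the algebra $\fp$ of endomorphisms preserving the filtration
by the spaces $\bigoplus_{j\ge k}V_j$. It is the block diagonal part of $A$. The map
$A\mapsto A^0$ is multiplicative and preserves eigenvalues.

We have $\fh\subset\fp$ by the choice of $\lambda$. Passing to the limit we see
that $R^0=\sum X_a^0\otimes Y_a^0$ is a curvature tensor of $v^0$, that
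$r,B\in\fp$, and that $r^0,B^0$ are the corresponding operators of $v^0$ and $R^0$.
Now $E$ annihilates $v^0$ and commutes with $X_a^0$, $Y_a^0$ and $B^0$. Proposition
\ref{ident} (iii), applied to $v^0$, gives $2\hat R^0(E)=-B^0E$. Since
$\tr(EY_a)=\tr(EY_a^0)$, the element
\[
A=-2\mu^{-1}\hat R(E)\in\fh\qquad\text{satisfies}\qquad A^0=\mu^{-1}B^0E .
\]
So $A^0$ has only the eigenvalue $k$ on $V_k$, and the generalized eigenspaces of
$A$ split the filtration. Therefore $A_s=uEu^{-1}$ for some $u\in\fp$ with $u^0=1$.
As $A_s\in\fh$, the vector $u^{-1}v$ is fixed by $\lambda$. It follows that
\[
v^0=\lim_{s\to0}\big(\lambda(s)u\lambda(s)^{-1}\big)u^{-1}v=u^{-1}v
\]
lies in the orbit of $v$, a contradiction.
\end{proof}

\subsection{The reductive case}
For $m\ge1$ we say that a triple is \emph{of type $T_m$} if $V=W\oplus\bC u$, and
for some basis $e_1,\dots,e_{2m}$ of $W$
\begin{equation}\label{Tm}
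\psi=\alpha\wedge\Omega,\qquad\phi=u\wedge\Pi,\qquad
\Omega=\sum_{i=1}^me^i\wedge e^{m+i},\qquad\Pi=\sum_{i=1}^me_i\wedge e_{m+i},
\end{equation}
where $\alpha(W)=0$ and $t=\alpha(u)\ne0$. Then $r=2t$ on $W$ and $ru=2mt\,u$. Type
$T_1$ just means that $\dim V=3$ and that $\psi,\phi$ are both non-zero.

We shall use the theorem of Cartan and Kobayashi--Nagano \cite{KNa}, see also
\cite[Theorem 1.1]{FH}, in the following form. Let $\fa\subset\mathfrak{gl}(W)$ be
an irreducible complex Lie algebra with non-zero first prolongation, i.e.\ there is a
symmetric bilinear map $0\ne s:W\times W\to W$ with $s(x,\cdot)\in\fa$ for all $x$.
Then $\fa$ is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$, or it contains the identity.
(The last case comprises $\mathfrak{gl}(W)$, $\mathfrak{csp}(W)$ and the isotropy
algebras of hermitian symmetric spaces.)

\begin{theorem}\label{alg}
Let $(V,\psi,\phi)$ be an indecomposable admissible triple with $r^2\neq0$. Then
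$r$ is invertible and diagonalizable, $B=\mu\ne0$ is a scalar, and
\begin{itemize}
\item[(i)] either $\cS=0$ and the Lie algebra $\fg=\fh\oplus\fm$ of Lemma
\ref{nomizu} is semisimple,
\item[(ii)] or the triple is of type $T_m$ for some $m\geq1$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{nil} the eigenvalue $\mu$ of $B$ is not zero, so Proposition
\ref{reductive} applies. Lemma \ref{centroid} gives $r(B-\mu)=0$. Hence $B=\mu$ as
soon as $r$ is invertible.

\smallskip
{\it First case: $\cS=0$.} By \eqref{YR} the tensor $R$ is $\fh$-invariant, so $\fg$
is a Lie algebra. Its Killing form restricts to $\kappa$ on $\fh$. The radical of
$\kappa$ is an ideal consisting of nilpotent endomorphisms, and so it vanishes by
Engel's theorem and complete reducibility. The operator $\ad x\,\ad\xi$ acts on
$\fh$, $V$ and $V^*$ by
\[
A\mapsto R(x,A^t\xi),\qquad y\mapsto R(y,\xi)x,\qquad \eta\mapsto L_xL_\xi\eta,
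\]
with traces $\la Cx,\xi\ra$, $\la Cx,\xi\ra$ and $-\la rx,\xi\ra$. Thus the Killing
form equals $-\la Bx,\xi\ra$ on $V\times V^*$. Its other components vanish because
of the grading. It is non-degenerate, and $\fg$ is semisimple.

The automorphism of order three given by the grading preserves a compact real form
$\mathfrak u$ of $\fg$ \cite[Chapter X, \S5]{He}. The real form $\mathfrak u\cap\fm$
of $\fm$ is closed under $\times$, and its operators $L_X$ are skew for the definite
Killing form. Put $\mathfrak z=\{X\in\fm\,|\,L_X=0\}$. It follows that
$-\tr(L_XL_Y)$ is semi-definite on $\mathfrak u\cap\fm$, that its radical in $\fm$ is
$\mathfrak z$, and that $\fm=\mathfrak z\oplus(\fm\times\fm)$. These two graded
ideals are orthogonal for $\la\cdot,\cdot\ra$, so they decompose the triple. Hence
$\mathfrak z=0$, $r$ is invertible and $B=\mu$. The Killing form on $\fm$ is now
$-\mu\la\cdot,\cdot\ra$. So $r/\mu$ is given by a symmetric operator on the Euclidean
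space $\mathfrak u\cap\fm$ and is diagonalizable.

\smallskip
{\it Second case: $\cS\ne0$.} Decompose $V$ into irreducible $\fb$-modules. Let $W$
be a summand on which $\fb$ acts non-trivially, $W'$ the sum of the others and $P$
the projection onto $W$. By Lemma \ref{commutant}, $\fa=P\fb$ is an ideal of $\fb$.
It acts irreducibly on $W$ and trivially on $W'$. The maps
$(x,y)\mapsto PS(x,\xi)y=S(Px,\xi)Py$ show that its first prolongation is not zero.
The forms $\psi,\phi$ are $\fa$-invariant.

If $\fa$ contains the identity of $W$, or if $\fa=\mathfrak{sl}(W)$ with
$\dim W\ge4$, then $\psi$ and $\phi$ have no component involving $W$. By
indecomposability $V=W$ and $r=0$, which is excluded. If $\fa=\mathfrak{sl}(W)$ with
$\dim W=3$, the only possible components involving $W$ are its volume forms, and
again $V=W$. As $r\ne0$, the triple is of type $T_1$.

There remains $\fa=\mathfrak{sp}(W)$, which includes $\mathfrak{sl}_2$. With
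$\Omega,\Pi$ as in \eqref{Tm}, invariance gives
\[
\psi=\alpha\wedge\Omega+\psi',\qquad\phi=u\wedge\Pi+\phi',
\]
where $\alpha,\psi',u,\phi'$ are tensors on $W'$. Since $\fa$ is a perfect ideal of
the ideal $\fb$, it is an ideal of $\fh$. So $\fh$ preserves $W=\fa V$ and the joint
kernel $W'$ of $\fa$. We have $e_1\times e_{m+1}=\alpha$, and \eqref{bianchi} shows
\[
\alpha(u)\Pi+\alpha\lrcorner\phi'=\alpha\lrcorner\phi\in\Lambda^2W .
\]
Thus $\alpha\lrcorner\phi'=0$, and dually $u\lrcorner\psi'=0$. If $\alpha(u)\ne0$,
the triple is the sum of $W\oplus\bC u$ and $W'\cap\ker\alpha$. The second summand is
then zero, and the triple is of type $T_m$.

Suppose $\alpha(u)=0$. Then $\alpha\lrcorner\phi=0$ and $u\lrcorner\psi=0$, so by
\eqref{defr} $r$ vanishes on $W$ and $u$, and $r^t$ vanishes on $W^*$ and $\alpha$.
Hence $r$ preserves $W'$ and $r_*$ annihilates $\alpha\wedge\Omega$ and $u\wedge\Pi$.
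By \eqref{rB} a power of $r_*-\mu$ annihilates $\psi$ and $\phi$. This forces
$\alpha=0$ and $u=0$, and once more $V=W$ and $r=0$, a contradiction.
\end{proof}

\section{The structure theorem}
In this section we prove Theorem A.

\subsection{The product decomposition}\label{product}
We may suppose that $M$ is simply connected. Decompose the triple at a point $p$ into
indecomposable summands; these are admissible. Let $V_0$ be the sum of those with
$r^2=0$ and let $V_1,\dots,V_l$ be the others. By Theorem \ref{alg} we have
$V_0=\ker r^2$ and $V_1\oplus\dots\oplus V_l=\im r^2$. By Lemma \ref{centroid} (iii)
the spaces $\fm_i=V_i\oplus V_i^*$ are therefore unique up to order. Consequently the
connected holonomy group of $\bar\n$ preserves each of them. Complex conjugation
preserves $\fm_0$ and permutes the others.

We obtain an orthogonal splitting $TM=D_0\oplus\dots\oplus D_k$ into $J$-invariant
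$\bar\n$-parallel distributions. Here $D_0\otimes\bC=\fm_0$, and each other
$D_j\otimes\bC$ is either some $\fm_i=\bar\fm_i$ or some $\fm_i\oplus\bar\fm_i$. The
$D_j$ are ideals for $\times$, so by \eqref{con} they are $\n$-parallel. By the
theorem of de Rham--Wu \cite{Wu}, $M$ is locally a pseudo-Riemannian product
$M_0\times\dots\times M_k$, and globally so if it is complete. The structure $J$
splits too, since $\n_XJ$ vanishes on $D_j$ for $X\perp D_j$.

If $D_j\otimes\bC=\fm_i\oplus\bar\fm_i$, let $I$ be $\sqrt{-1}$ on $\fm_i$ and
$-\sqrt{-1}$ on $\bar\fm_i$. This is a real, $g$-symmetric and $\bar\n$-parallel
endomorphism which commutes with $J$ and all $L_X$. Hence $\n I=0$. So $(M_j,I)$ is a
complex manifold, and $g-\sqrt{-1}\,g(I\cdot,\cdot)$ is a parallel, hence
holomorphic, metric with Levi-Civita connection $\n$. The tensor $J$ is holomorphic
because $\n_{IX}J=I\n_XJ$. Thus $M_j$ is nearly K\"ahler over $\bK=\bC$, and its
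tangent space is $\fm_i$, up to a constant factor in the metric. If
$D_j\otimes\bC=\fm_i$ we take $\bK=\bR$.

Now apply Theorem \ref{alg} to $V_i$. Type $T_1$ is case (a). Suppose that $\cS=0$.
By \eqref{sym} the curvature of $M_j$ is the sum of its restrictions to the one or
two summands of $D_j\otimes\bC$. These are uniquely determined by $g,J,\times$, so
$\bar\n R=0$. Conjugation defines a real form of the semisimple Lie algebra $\fg$,
respectively $\fg\oplus\bar\fg$, and hence a 3-symmetric space with the same
$g,J,\times$ and $R$ at the origin. Connections with parallel torsion and curvature
are determined locally by these data, and globally if they are complete and the
manifolds are simply connected \cite[Chapter VI, Theorems 7.4 and 7.8]{KN}. This is
case (c). The types $T_m$ with $m\ge2$ give case (b), as we show next.

\subsection{The twistor structure}
\begin{Prop}\label{twistor}
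A nearly K\"ahler manifold $M$ over $\bK$ whose triple is of type $T_m$, $m\ge2$, is
locally the twistor space of a (para-)quaternionic K\"ahler manifold of dimension
$4m$ over $\bK$.
\end{Prop}
\begin{proof}
The number $t$ in \eqref{Tm} is a real multiple of $\tr r$, so it is a constant in
$\bK$. Let $\cH$ and $\cV$ be the eigenbundles of $r$ for $2t$ and $2mt$. They are
orthogonal and $\bar\n$-parallel, of ranks $4m$ and $2$. From \eqref{Tm} we read off
\[
\cV\times\cV=0,\qquad\cV\times\cH\subset\cH,\qquad\cH\times\cH=\cV,\qquad
L_U^2=-\tfrac t2\,g(U,U)\ \text{ on }\cH
\]
for $U\in\cV$. By \eqref{con} the distribution $\cV$ is integrable and totally
geodesic, and for $X,Y\in\cH$
\[
(\mathcal L_Ug)(X,Y)=\tfrac12g(X\times U,Y)+\tfrac12g(Y\times U,X)=0 .
\]
So $\cV$ is locally the vertical bundle of a metric submersion $\pi:M\to(N,h)$ with
connected fibers.

Let $D$ be the pull-back of the Levi-Civita connection of $N$ to $\cH=\pi^*TN$, and
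let $Y$ be a basic vector field. For $X\in\cH$ we have
$D_XY=(\n_XY)^\cH=\bar\n_XY$. For $U\in\cV$ we have $D_UY=0$, while the horizontal
part of $\bar\n_UY-\bar\n_YU-[U,Y]=-U\times Y$ is $\bar\n_UY=-L_UY$. Therefore
\[
D_Z=\bar\n_Z+L_{Z^\cV}\qquad\text{for all }Z\in TM .
\]
The rank three bundle $\tilde Q\subset\mathfrak{so}(\cH)$ spanned by $J$ and the
$L_U$ is $\bar\n$-parallel. Since $JL_U=-L_UJ=-L_{JU}$ and $L_U^2$ is scalar, it is
closed under commutators and has a (para-)quaternionic basis. Hence it is
$D$-parallel, and it descends to a parallel (para-)quaternionic structure $Q$ on $N$.

Define $\varphi:M\to\cZ$ by $\varphi(p)=J_p|_\cH$. The vertical part of
$d\varphi(Z)$ is $D_ZJ=-2JL_{Z^\cV}$. Thus $d\varphi$ maps $\cH$ to the horizontal
space, preserving the metric and $J$. For $U\in\cV$ we find
\[
d\varphi(U)=-2JL_U,\qquad d\varphi(JU)=-J\,d\varphi(U),\qquad
\tr\big(d\varphi(U)^2\big)=-8mt\,g(U,U).
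\]
So $\varphi$ is a local isomorphism to $(\cZ,J,g_c)$ with $c=-1/(8mt)$. The bundle
$Q$ is not flat, because $[X,Y]^\cV=X\times Y$ shows that $\cH$ is not integrable.
\end{proof}

\begin{remark}
Suppose that $M$ is complete, $\bK=\bR$ and $t\,g(U,U)>0$. Then the leaves of $\cV$
are complete oriented surfaces, locally isometric to a round sphere up to the sign of
the metric. So they are spheres, and by Reeb stability $\pi$ is globally defined. The
map $\varphi$ is a covering of $S^2$ on each fiber and hence a global isomorphism.
\end{remark}

\subsection{The Ricci tensor of the nilpotent factor}
Part (i) of the following result completes the proof of Theorem A.

\begin{Prop}
Let $M$ be a nearly pseudo-K\"ahler manifold with $r^2=0$.
\begin{itemize}
\item[(i)] If $Ric$ is invertible at one point, then $M$ is pseudo-K\"ahler.
\item[(ii)] If $M$ is strict, then $Ric^2=0$.
\end{itemize}
\end{Prop}
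\begin{proof}
The Ricci operator of $\bar\n$ is $-C$ on $V$. The formula relating it to that of
$\n$ \cite{FI} reads
\begin{equation}\label{ric}
Ric=-C+\tfrac14r=\tfrac12B-\tfrac14r .
\end{equation}
As $r$ is nilpotent, \eqref{rB} gives $\psi(B^k\cdot,\cdot,\cdot)=0$ for large $k$.

(i) Since $[B,r]=0$, the operator $B$ is invertible at the given point. So $\psi$
vanishes there, and hence everywhere.

(ii) Here $\psi$ has no kernel. Thus $B$ is nilpotent, and it commutes with $\fh$
because $\psi(B\cdot,\cdot,\cdot)=r_*\psi$ is $\fh$-invariant. It follows that
$\tr(BY_a)=0$, i.e.\ $\hat R(B)=0$. Proposition \ref{ident} (ii) and $rB=0$ give
$B^2=0$, and \eqref{ric} gives $Ric^2=0$.
\end{proof}

\begin{remark}\label{wild}
Let $M$ be any nearly pseudo-K\"ahler manifold. Complete lifts to $TM$ commute with
the Levi-Civita derivative \cite{YK}, so the lifts of $g$ and $J$ make $TM$ nearly
pseudo-K\"ahler. The vertical distribution is an ideal with zero product, and so it
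lies in $\ker r$. It equals its orthogonal complement, and so it contains $\im r$.
Hence $r^2=0$ on $TM$. In this sense the factors $M_0$ are at least as varied as all
nearly pseudo-K\"ahler manifolds of half the dimension.
\end{remark}

\section{Dimensions eight and ten}
\subsection{The classification}
We prove the first part of Theorem B. Let $n=\dim V\le5$. We abbreviate
$e^{123}=e^1\wedge e^2\wedge e^3$, and so on.

Suppose first that $\psi$ is a product of three one-forms, which always holds for
$n\le4$. Then $\cK$ has real codimension six. It is $\n$-parallel by \eqref{con}. If
it is non-degenerate, it splits off as a pseudo-K\"ahler factor
\cite[Theorem 2.5]{S}, and we are in case (i). Otherwise $\ker\psi\subset V$ meets the
three-dimensional support of $\phi=\bar\psi$, which is the $(1,0)$-part of
$\cK^\perp$, in dimension one or two. In a basis adapted to these two subspaces
\begin{equation}\label{null}
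\psi=e^{123},\quad\phi=e_{124}\qquad\text{or}\qquad\psi=e^{123},\quad\phi=e_{145}.
\end{equation}
In the first case $r=2e_4\otimes e^3$, and in the second $r=0$. This is case (iii).

In the remaining case $n=5$. Write $\psi_{abc}=\frac12\epsilon_{abcde}\beta^{de}$ and
$\phi^{abc}=\frac12\epsilon^{abcde}\gamma_{de}$. Neither form is a product of three
vectors, so the skew matrices $\beta,\gamma$ have rank four. In particular $\psi$ has
no kernel. The triple is indecomposable, since a summand of dimension at most two
would lie in this kernel. With $F=\beta\gamma^t$, equation \eqref{defr} becomes
\[
r=\tr F-2F .
\]
If $r^2=0$, then $3\tr F=\tr r=0$ and so $F^2=0$. This is impossible, as a product of
four $5\times5$ matrices of rank four has rank at least one. By Theorem \ref{alg} and
\eqref{rB} we therefore have $r_*\psi=\mu\psi$ with $\mu\neq0$. The form $r_*\psi$
corresponds to the matrix
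\[
(\tr r)\beta-r\beta-\beta r^t=(\tr F)\beta+4F\beta .
\]
Hence $F$ is a scalar $t$ on $W=\im\beta\supset\im F$, and $\mu=8t$. Since $t\neq0$,
we get $V=W\oplus\ker\gamma$, and $\gamma|_W$ is a multiple of the inverse of
$\beta$. So the triple is of type $T_2$, and Proposition \ref{twistor} gives case
(ii).

The three cases exclude each other: $\tr r\ne0$ exactly in (i) and (ii), and only in
(ii) is the codimension of $\cK$ different from six.

\subsection{Examples which are not nice}
Let $E_{ij}=e_i\otimes e^j$ and $A\odot A'=A\otimes A'+A'\otimes A$. An involution
$\tau$ of the indices defines a conjugation $e_i\leftrightarrow e^{\tau(i)}$ of
$\fm$, which acts on $\mathfrak{gl}(V)$ by $E_{ij}\mapsto-E_{\tau(j)\tau(i)}$. Suppose
that it exchanges $\psi$ and $\phi$ and preserves data $\fk,R$ as in Lemma
\ref{nomizu}. Then it defines a real form of $\fk\oplus\fm$ with an automorphism of
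order three. By section \ref{models} we obtain a complete simply connected
homogeneous nearly pseudo-K\"ahler manifold with the given triple.

\begin{example}
Let $n=4$, $\tau=(34)$, $\psi=e^{123}$ and $\phi=e_{124}$. Let $\fk\subset\fh$ be
spanned by $H={\rm diag}(1,1,-2,-2)$, $E_{43}$, $E_{i3}$ and $E_{4i}$, where $i=1,2$.
Its non-zero brackets are
\[
[H,E_{i3}]=3E_{i3},\qquad[H,E_{4i}]=-3E_{4i},\qquad[E_{4i},E_{i3}]=E_{43}.
\]
They show that the real tensor
\[
R=\tfrac14\big(H\odot E_{43}-3E_{13}\odot E_{41}-3E_{23}\odot E_{42}\big)
\]
is $\fk$-invariant. Both sides of \eqref{bianchi} equal $e_i\wedge e_4$ for
$(x,y)=(e_i,e_3)$, $i=1,2$, and they vanish on the other pairs $(e_i,e_j)$ with
$i<j$. We obtain an eight-manifold of signature $(6,2)$ with $r^2=0\ne r$. Its product
with $\bC$ is a ten-manifold of the first type in \eqref{null}.
\end{example}

\begin{example}
Let $n=5$, $\tau=(24)(35)$, $\psi=e^{123}$ and $\phi=e_{145}$. Let $\fk\subset\fh$ be
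the abelian algebra spanned by $E_{42}$ and $E_{53}$, and let $R=E_{42}\odot E_{53}$.
Both sides of \eqref{bianchi} equal $e_4\wedge e_5$ for $(x,y)=(e_2,e_3)$ and vanish
on the other pairs. We obtain a ten-manifold of signature $(6,4)$ of the second type
in \eqref{null}. It is Ricci-flat by \eqref{ric}, but not pseudo-K\"ahler.
\end{example}

These examples complete the proof of Theorem B.

\end{document}
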